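\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,cite}
\usepackage[colorlinks]{hyperref}

\title[Null polynomials and the quiver of a finite ring]{The quiver determines when null polynomials can fail to form a two-sided ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\M}{\mathrm{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{abstract}
We determine exactly which quivers and which nilpotency indices of the radical occur together in a finite ring whose null polynomials do not form a two-sided ideal. We also show that there are just two such rings of least order, and we find all rational quaternion orders whose integer-valued polynomials do not form a ring.
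\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a finite ring with identity and with Jacobson radical $J$. A polynomial $f=\sum_t a_tx^t\in R[x]$, where $x$ is central, is evaluated by the rule $f(r)=\sum_t a_tr^t$. The polynomials that vanish on all of $R$ make up a left ideal $\N(R)$ of $R[x]$. Werner showed that $\N(R)$ is stable under right multiplication by units, and conjectured that it is always two-sided \cite{Werner14}. We call a finite ring $R$ a \emph{counterexample} if $\N(R)$ is not two-sided.

The first counterexample, of order $128$ and with $J^4=0$, is due to Havlovec \cite{Havlovec}. Werner then proved that every counterexample has $J^3\ne0$, and that every nilpotency index $n\ge4$ occurs \cite{Werner26}. Wu proved that $128$ is the least possible order and found a second counterexample of that order, of characteristic $4$ \cite{Wu}. All of these examples satisfy $R/J\cong\Ftwo\times\Ftwo$. On the positive side, there are no counterexamples among triangular \cite{Frisch} or structural \cite{HavlovecStructural} matrix rings over commutative rings, and $\N(R)e\subseteq\N(R)$ for every idempotent $e$ with $eR(1-e)=0$ or $(1-e)Re=0$ \cite[Theorem 3.1]{Wu}.

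We settle the existence of counterexamples for every quiver and every nilpotency index. To a quiver $\Gamma$, with the vertices belonging to simple factors $\Ftwo$ marked, we attach an explicit number $\ell(\Gamma)\in\{3,4,\dots,\infty\}$. A counterexample with quiver $\Gamma$ and nilpotency index $n$ exists if and only if $n>\ell(\Gamma)$ (Theorem~\ref{thm:main}). Havlovec's ring is the instance where $\Gamma$ is a $2$-cycle and $n=4$, and Werner's bound follows from $\ell(\Gamma)\geq3$. We then prove that the rings of Havlovec and Wu are the only counterexamples of order $128$ (Theorem~\ref{thm:128}). Finally, we show that the integer-valued polynomials over an order in a rational quaternion algebra form a ring precisely when the order does not map onto $\Ftwo\times\Ftwo$ (Theorem~\ref{thm:quat}).

\section{The threshold}
Write $R/J=\prod_v S_v$ with each $S_v$ simple, and lift the identities of the $S_v$ to orthogonal idempotents $e_v\in R$ with sum $1$. The \emph{quiver} of $R$ has the indices $v$ as vertices, and has one arrow $u\to v$ whenever $e_u(J/J^2)e_v\neq0$. A vertex $v$ is \emph{marked} if $S_v\cong\Ftwo$. Accordingly, a \emph{marked quiver} is a finite directed graph, with loops allowed but without multiple arrows, together with a set of marked vertices. The \emph{nilpotency index} of $R$ is the least $n$ with $J^n=0$. We set $J^0=R$ and $J^\infty=0$.

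In a marked quiver $\Gamma$, let $d(u,v)\in\{0,1,\dots,\infty\}$ be the least length of a directed walk from $u$ to $v$. Put
\[
c(i,j,m)=d(i,m)+d(m,i)+d(j,m)+d(m,j)
\]
and
\[
\ell(\Gamma)=\min\Bigl(c(i,j,m)+\max\bigl\{d(h,i)+d(i,m),\ d(h,j)+d(j,m)\bigr\}\Bigr).
\]
The minimum is taken over all distinct marked vertices $i,j$ and all vertices $h,m$, and an empty minimum is $\infty$. The choice $h=i$, $m=j$ gives
\begin{equation}\label{eq:simple}
\ell(\Gamma)\le 2d(i,j)+d(j,i).
\end{equation}
Thus $\ell(\Gamma)$ is finite exactly when two distinct marked vertices can be reached from each other.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a marked quiver and $n$ a positive integer. There is a finite ring $R$ with marked quiver $\Gamma$ and nilpotency index $n$ for which $\N(R)$ is not a two-sided ideal if and only if $n>\ell(\Gamma)$.
\end{thm}

We prove necessity here and sufficiency in Section~\ref{sec:construction}. Two known facts will be used \cite[Proposition 2.3 and Lemma 2.4]{Werner26}, \cite[Lemma 3.5]{Werner14}. First, $\N(R)$ is two-sided if and only if $\N(R)e_v\subseteq\N(R)$ for all $v$. Second, this inclusion holds when $v$ is unmarked, because $e_v$ is then a sum of units.

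A \emph{route} is any sequence $w=(v_0,\dots,v_t)$ of vertices, where $t\ge0$; it need not follow arrows. Its \emph{support} is the set of pairs $(v_{s-1},v_s)$ with $v_{s-1}\ne v_s$. We write
\[
d(w)=\sum_{s=1}^t d(v_{s-1},v_s),\qquad R_w=e_{v_0}Re_{v_1}R\cdots Re_{v_t}.
\]
The first lemma is proved by deleting Peirce components of the argument of a null polynomial. This device is used for structural and triangular rings in \cite{HavlovecStructural,Wu}.

\begin{lem}\label{lem:routes}
Let $R$ be a counterexample. Then there are a vertex $h$ and routes $w,w'$, starting at distinct marked vertices and having the same support and the same last vertex, such that $e_hRR_w\neq0$ and $e_hRR_{w'}\ne0$.
\end{lem}

\begin{proof}
Choose $f=\sum_ta_tx^t\in\N(R)$, a vertex $i$ and $r\in R$ with $(fe_i)(r)\neq0$. For a set $H$ of ordered pairs of distinct vertices, and for vertices $v,k$, let
\[
F(H,v,k)=\sum_t a_t\sum e_{v_0}re_{v_1}r\cdots re_{v_t},
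\]
where the inner sum is over the routes $(v_0,\dots,v_t)$ from $v$ to $k$ with support $H$. Let $r_H=\sum_ue_ure_u+\sum_{(u,u')\in H}e_ure_{u'}$. Expanding the powers of $r_H$ gives $(fe_v)(r_H)e_k=\sum_{H'\subseteq H}F(H',v,k)$. By M\"obius inversion,
\[
F(H,v,k)=\sum_{H'\subseteq H}(-1)^{|H\setminus H'|}(fe_v)(r_{H'})e_k .
\]
Hence $\sum_vF(H,v,k)=0$, and $F(H,v,k)=0$ for unmarked $v$.

Since $\sum_{H,k}F(H,i,k)=(fe_i)(r)\neq0$, we have $e_hF(H,i,k)\ne0$ for some $h,H,k$. It follows that $i$ is marked and that $e_hF(H,j,k)\neq0$ for some marked $j\ne i$. A nonzero term in each of these two sums gives the required routes.
\end{proof}

The second lemma is combinatorial. Its point is that a single vertex $m$ serves for both routes.

\begin{lem}\label{lem:median}
Let $w,w'$ be routes with the same support and the same last vertex, starting at distinct vertices $i,j$ respectively. Then there is a vertex $m$ with
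\[
d(w)\ge c(i,j,m)+d(i,m)\quad\text{and}\quad d(w')\ge c(i,j,m)+d(j,m).
\]
\end{lem}

\begin{proof}
View the common support as the set of arcs of a directed graph $H$, whose vertices are the endpoints of these arcs. It is nonempty because $i\neq j$. After removing immediate repetitions, $w$ and $w'$ are walks in $H$ that use every arc. Each visits the first vertex of the other, so $i$ and $j$ lie in one strong component $C$ of $H$. A walk that leaves $C$ cannot return. So if $C$ is not all of $H$, then exactly one arc leaves $C$, and we may stop both walks just before that arc. We may therefore assume that $H$ is strongly connected, with vertex set $C$. Let $k$ be the common last vertex.

For an arc $a$, let $\mu(a)$ and $\mu'(a)$ count how often $w$ and $w'$ use it, and let $\nu(a)=\min\{\mu(a),\mu'(a)\}\geq1$. For $X\subseteq C$, let $\mu^+(X)$ and $\mu^-(X)$ be the sums of $\mu$ over the arcs leaving and entering $X$, and similarly for $\mu'$ and $\nu$. With $1_X$ the indicator function of $X$, we have
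\begin{equation}\label{eq:flow}
\begin{aligned}
\mu^+(X)-\mu^-(X)&=1_X(i)-1_X(k),\\
\mu'^{+}(X)-\mu'^{-}(X)&=1_X(j)-1_X(k).
\end{aligned}
\end{equation}
A sum of positive integers equals $1$ only if it has a single term. Hence, for either sign,
\begin{equation}\label{eq:one}
\nu^\pm(X)=1\quad\Longleftrightarrow\quad\mu^\pm(X)=1\ \text{ or }\ \mu'^{\pm}(X)=1.
\end{equation}
Define
\begin{align*}
\kappa(X)&=\nu^+(X)+1_X(i)+1_X(j)+1_X(k),\\
\varphi(X)&=\nu^+(X)-\nu^-(X)+1_X(k).
\end{align*}
The function $\varphi$ is additive on disjoint unions, and $\varphi(C)=1$. We have $\kappa(C)=3$ and $\kappa(X)\geq1$ for $X\neq\emptyset$. Like every cut function, $\kappa$ satisfies
\begin{equation}\label{eq:submod}
\kappa(X\cap Y)+\kappa(X\cup Y)\le\kappa(X)+\kappa(Y).
\end{equation}

Call $X$ \emph{small} if $\kappa(X)\le2$. We claim that $\varphi(X)\le0$ for small $X$, with equality if $\kappa(X)\le1$. We may assume $X\neq\emptyset$. As $X\ne C$, both $\nu^+(X)$ and $\nu^-(X)$ are positive. If $\nu^+(X)+1_X(k)=1$, the inequality is clear. Otherwise $\nu^+(X)+1_X(k)=2$ and $i,j\notin X$. Then \eqref{eq:flow} gives $\mu^-(X),\mu'^{-}(X)\ge2$, so $\nu^-(X)\geq2$ by \eqref{eq:one}, and again $\varphi(X)\le0$. If $\kappa(X)=1$, then $\nu^+(X)=1$ and $i,j,k\notin X$, so \eqref{eq:flow} and \eqref{eq:one} give $\nu^-(X)=1$. This proves the claim.

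Suppose that the maximal small sets $X_1,\dots,X_s$ cover $C$. The union of two of them is not small, so their intersection has $\kappa\le1$ by \eqref{eq:submod}. Also by \eqref{eq:submod}, the sets with $\kappa\le1$ are closed under intersection. Thus $\varphi$ vanishes on every intersection of two or more of the $X_t$, and inclusion--exclusion yields $1=\varphi(C)=\sum_t\varphi(X_t)\le0$. This is absurd, so some $m\in C$ lies in no small set.

Now take $\mu(a)$ copies of each arc $a$, and add a new vertex $\omega$ with three arcs $i\to\omega$, $j\to\omega$, $k\to\omega$. At least $\kappa(X)\geq3$ arcs leave each $X\subseteq C$ that contains $m$. By Menger's theorem there are three arc-disjoint paths from $m$ to $\omega$. They give arc-disjoint paths, possibly of length zero, from $m$ to $i$, to $j$ and to $k$. Delete $\omega$ and the arcs of these paths. In the remaining multigraph, outdegree minus indegree is the function $2\cdot1_{\{i\}}+1_{\{j\}}-3\cdot1_{\{m\}}$. After adding arcs $m\to i$, $m\to i$, $m\to j$, it therefore splits into directed cycles, and no cycle contains two of the added arcs. This gives two paths from $i$ to $m$ and one from $j$ to $m$.

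Together, the six paths use each arc $a$ at most $\mu(a)$ times. The triangle inequality now gives
\[
d(w)\ge d(m,i)+d(m,j)+2d(i,m)+d(j,m).
\]
The same argument with $\mu'$, and with the same $m$, gives the bound for $w'$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
For $s\geq1$, the group $J^s/J^{s+1}$ is generated by products of $s$ elements taken from the groups $e_uJe_v$ with $u\to v$ an arrow. Also $e_uRe_v\subseteq J$ for $u\neq v$. So $e_uJ^se_v\subseteq J^{s+1}$ whenever $0\le s<d(u,v)$, and therefore $e_uRe_v\subseteq J^{d(u,v)}$.

Let $R$ be a counterexample, take $h,w,w'$ from Lemma~\ref{lem:routes}, and let $i,j$ be the first vertices of $w,w'$. Then $J^{d(h,i)+d(w)}$ and $J^{d(h,j)+d(w')}$ are nonzero. By Lemma~\ref{lem:median}, one of the two exponents is at least $\ell(\Gamma)$. Hence $n>\ell(\Gamma)$.
\end{proof}

\begin{rem}
Since $m$ differs from $i$ or from $j$, we always have $\ell(\Gamma)\geq3$. This recovers \cite[Theorem 1.2]{Werner26}. If all vertices are marked, then $\ell(\Gamma)=g+1$, where $g$ is the least length of a directed cycle other than a loop. Indeed, if $m\ne i$, say, then $2d(i,m)+d(m,i)\ge g+1$; conversely, apply \eqref{eq:simple} to an arrow $i\to j$ of a shortest such cycle. For finite structural matrix rings over commutative rings, the only cycles are loops, so $\ell(\Gamma)=\infty$. The case $\ell(\Gamma)=\infty$ of the theorem can also be derived from \cite[Theorem 3.1]{Wu}.
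\end{rem}

\begin{rem}
The bounds \eqref{eq:simple} do not suffice to compute $\ell(\Gamma)$. Take four vertices with arrows $h\to i$, $h\to j$, $i\to m$, $j\to m$, $m\to h$, and mark only $i$ and $j$. Then $d(i,j)=d(j,i)=3$, while $\ell(\Gamma)=8$.
\end{rem}

\section{The counterexamples}\label{sec:construction}
We prove more than Theorem~\ref{thm:main} requires: the whole ring $R/J^2$ can be prescribed. Let $S\ltimes M$ denote the trivial extension of a ring $S$ by a bimodule $M$.

\begin{thm}\label{thm:construction}
Let $S$ be a finite semisimple $\Ftwo$-algebra, $M$ a finite $S$-bimodule, and $\Gamma$ the marked quiver of $S\ltimes M$. Let $n>\ell(\Gamma)$ be an integer, and if $n=\ell(\Gamma)+1$, assume that $S$ is commutative. Then there is a counterexample $R$ of nilpotency index $n$ with $R/J^2\cong S\ltimes M$.
\end{thm}

This completes the proof of Theorem~\ref{thm:main}. Given $\Gamma$, take $S_v=\Ftwo$ for marked $v$, take $S_v=\FF_4$ otherwise, and let $M=\bigoplus_{u\to v}S_u\otimes_{\Ftwo}S_v$.

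\begin{proof}
Write $\ell=\ell(\Gamma)$ and $S_v=\M_{s_v}(K_v)$, with $K_v$ a field. Walks are directed walks in $\Gamma$, concatenated from left to right. The length of $p$ is $|p|$, and a \emph{subwalk} is a consecutive segment. Unadorned tensor products are over $\Ftwo$.

The ring $R$ will be a quotient of the tensor algebra $T$ of $M$ over $S$. We have $T=\bigoplus_pT_p$, where for a walk $p=(v_0,\dots,v_t)$
\[
T_p=e_{v_0}Me_{v_1}\otimes_S\cdots\otimes_Se_{v_{t-1}}Me_{v_t},
\]
and $T_p=S_{v_0}$ if $t=0$. Define the \emph{weight} of $p$ by $\|p\|=s_{v_0}+\dots+s_{v_t}-1$. A proper subwalk has smaller weight.

Call $r\in T$ \emph{admissible} if its component $r_0\in S$ is nilpotent. For such $r$, let $r_{uv}$ be its component in $e_uMe_v$, and let $z_v=(e_vr_0)^{s_v-1}\in S_v$, which means $z_v=e_v$ if $s_v=1$. The matrix $z_v$ has rank at most one. Put
\[
r[p]=z_{v_0}r_{v_0v_1}z_{v_1}\cdots r_{v_{t-1}v_t}z_{v_t}\in T_p .
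\]
In the expansion of a power of $r$, a nonzero term lying in $T_p$ has at most $t$ factors of positive degree, and at most $s_v-1$ consecutive factors $r_0$ at each visit to a vertex $v$. Consequently,
\begin{equation}\label{eq:top}
\text{the $T_p$-component of $r^k$ is }
\begin{cases} r[p]&\text{if }k=\|p\|,\\ 0&\text{if }k>\|p\|.\end{cases}
\end{equation}
If $p$ ends at a marked vertex and $q$ starts there, then $T_{pq}=T_p\otimes T_q$ and $r[pq]=r[p]\otimes r[q]$.

We fix an admissible $\rho$ with $\rho[p]\ne0$ for all $p$, as follows. Let each $e_v\rho_0$ be a single nilpotent Jordan block, so that $z_v$ is the matrix unit in position $(1,s_v)$. Since $z_v$ generates $S_v$ as an ideal, for each arrow we can choose $\rho_{uv}$ with $z_u\rho_{uv}z_v\neq0$. Let $\varepsilon_v\in S_v$ be the matrix unit in position $(1,1)$. By Morita equivalence, $\varepsilon_{v_0}T_p\varepsilon_{v_t}$ is the tensor product, over the fields $K_v$, of the spaces $\varepsilon_uM\varepsilon_v$ along $p$. So the product along $p$ of the nonzero elements $z_u\rho_{uv}\varepsilon_v$ is nonzero. Right multiplication by $z_{v_t}$ is injective on $T\varepsilon_{v_t}$, and it sends this product to $\rho[p]$.

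\medskip
We first reduce the theorem to finding the following data:
\begin{itemize}
\item distinct marked vertices $i,j$;
\item walks $\alpha,\alpha'$ ending at $i,j$ and walks $w,w'$ of length at least $2$ starting at $i,j$, respectively, with $\max\{|\alpha w|,|\alpha'w'|\}=n-1$;
\item elements $y\in T_\alpha$ and $y'\in T_{\alpha'}$;
\item an additive map $\theta$ on $T_{\alpha w}+T_{\alpha'w'}$ whose kernel is an $S$-subbimodule.
\end{itemize}
Let $\Omega$ consist of the subwalks of $\alpha w$, the subwalks of $\alpha'w'$, and all walks of length at most $1$. We require three conditions.
\begin{enumerate}
\item[(a)] Neither of $\alpha w$ and $\alpha'w'$ is a proper subwalk of the other.
\item[(b)] If $\alpha p\in\Omega$ and $p\ne w$, then $\|p\|<\|w\|$. The same holds for $\alpha'$ and $w'$.
\item[(c)] $\theta(y\,r[w])=\theta(y'r[w'])$ for all admissible $r$, and this value is nonzero for $r=\rho$.
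\end{enumerate}

Given such data, put $I=\ker\theta+\bigoplus_{p\notin\Omega}T_p$. This is an ideal, because $\Omega$ is closed under subwalks and, by (a), contains no proper extension of $\alpha w$ or $\alpha'w'$. It lies in degrees at least $2$ and contains all degrees at least $n$. Hence $R=T/I$ is finite, $R/J^2\cong S\ltimes M$, and $J^n=0$. By (c), both $y\rho[w]$ and $y'\rho[w']$ are nonzero in $R$, so $J^{n-1}\neq0$. Consider
\[
f=yx^{\|w\|}-y'x^{\|w'\|}\in R[x].
\]
Every nilpotent element of $R$ is the image of an admissible $r$. By \eqref{eq:top}, (b) and (c), we have $f(r)=y\,r[w]-y'r[w']=0$ in $R$. On the other hand, $ye_i=y$ and $y'e_i=0$, so $(fe_i)(\rho)=y\rho[w]\ne0$.

Choose $k\ge1$ such that $r^k$ is idempotent for all $r\in R$, and let $F=f\cdot(1-x^k)$. For every $r\in R$, the element $r(1-r^k)$ is nilpotent. As $f$ has no constant term,
\[
F(r)=f(r)(1-r^k)=f\bigl(r(1-r^k)\bigr)=0 .
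\]
Since $\rho^k=0$ in $R$, we also have $(Fe_i)(\rho)=(fe_i)(\rho)\neq0$. Thus $F\in\N(R)$ and $Fe_i\notin\N(R)$. It remains to find the data.

\medskip
\emph{Case 1: $\ell=2d(i,j)+d(j,i)$ for some distinct marked $i,j$.}
Here we use the identity $\lambda^2=\lambda$ in $\Ftwo$. This is the mechanism behind the example of \cite{Havlovec}, as analyzed in \cite[Section 5]{Werner26}.

Let $P$ and $Q$ be shortest walks from $i$ to $j$ and from $j$ to $i$. Let $\alpha$ be a final segment of length $n-1-\ell$ of a power of $PQ$, and put
\[
w=PQP,\qquad w'=QP,\qquad\alpha'=\alpha P .
\]
Then $\alpha w=\alpha'w'$ has length $n-1$, and (a) holds. If $\alpha p$ is a subwalk of $\alpha w$, then $p$ is a subwalk of $w$, and likewise for $\alpha',w'$. If $\alpha p$ or $\alpha'p$ has length at most $1$, then either $\|p\|=0$, or $|\alpha|=0$ and $|p|=1$. In the latter event $n=\ell+1$, so $S$ is commutative and $\|p\|=1$. This proves (b).

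Choose $\Ftwo$-linear forms $\lambda$ on $T_P$ and $\lambda'$ on $T_Q$ with $\lambda(\rho[P])=\lambda'(\rho[Q])=1$. Take any nonzero $y\in T_\alpha$, let $y'=y\rho[P]$, and define
\[
\theta=\mathrm{id}\otimes\lambda\otimes\lambda'\otimes\lambda\colon\ T_\alpha\otimes T_P\otimes T_Q\otimes T_P\longrightarrow T_\alpha .
\]
This map is left $S$-linear, and $S$ acts on the right of its domain through $S_j=\Ftwo$. So its kernel is a subbimodule. Condition (c) follows from
\[
\theta(y\,r[w])=\lambda(r[P])^2\lambda'(r[Q])\,y=\lambda'(r[Q])\lambda(r[P])\,y=\theta(y'r[w']).
\]

\medskip
\emph{Case 2: the inequality \eqref{eq:simple} is strict for all distinct marked $i,j$.}
Let $i,j,h,m$ attain the minimum defining $\ell$, and choose shortest walks
\[
\begin{aligned}
\alpha&\colon h\to i,&\qquad A&\colon i\to m,&\qquad B&\colon m\to i,\\
\alpha'&\colon h\to j,& A'&\colon j\to m,& B'&\colon m\to j.
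\end{aligned}
\]
We claim that $i$ lies on none of $\alpha',A',B'$. We have
\[
\ell\ge|AB'|+|A'B|+|\alpha'|+|A'|,
\]
where $|AB'|\geq d(i,j)$ and $|A'B|\ge d(j,i)$. If $i$ lies on $\alpha'$, then $|\alpha'|\ge d(i,j)$. If $i$ lies on $A'$, then $|A'|\ge d(j,i)$. If $i$ lies on $B'$, then $|A'|+|B'|\ge d(j,i)+d(i,j)$. In each event $\ell$ is at least $2d(i,j)+d(j,i)$ or $2d(j,i)+d(i,j)$, contrary to assumption. By symmetry, $j$ lies on none of $\alpha,A,B$. In particular, $h,m\notin\{i,j\}$.

Let $E$ be an initial segment of length $n-1-\ell$ of a power of $BA$, and put
\[
w=(AB)(AB')A'E,\qquad w'=(A'B')(A'B)AE .
\]
Then $\max\{|\alpha w|,|\alpha'w'|\}=n-1$. The successive visits of $\alpha w$ to $\{i,j\}$ are $i,i,j$, followed by those of $E$. For $\alpha'w'$ they are $j,j,i$, followed by those of $E$. These lists are different and equally long. So $\alpha w\neq\alpha'w'$, and (a) holds. If $\alpha p\in\Omega$, then, as $|\alpha|\geq1$, the walk $p$ is a subwalk of $w$ or of $AE$. Since $\|AE\|<\|w\|$, this and the symmetric statement give (b).

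Let $K=K_m$. The right $S_m$-modules $T_A,T_{A'}$ are direct sums of copies of the row space $K^{1\times s_m}$, and the left $S_m$-modules $T_B,T_{B'}$ are direct sums of copies of the column space $K^{s_m\times1}$. Choose $S_m$-linear maps $\sigma,\sigma'$ from $T_A,T_{A'}$ to the row space and $\tau,\tau'$ from $T_B,T_{B'}$ to the column space, not vanishing at $\rho[A],\rho[A'],\rho[B],\rho[B']$ respectively. Multiplying a row by a column, we obtain additive maps from each of $T_{AB}$, $T_{AB'}$, $T_{A'B}$, $T_{A'B'}$ to $K$. We denote all four by $\langle\,\cdot\,\rangle$. Let $U$ be the simple left $S_h$-module. Choose left $S$-linear surjections $\pi\colon T_\alpha\to U$ and $\pi'\colon T_{\alpha'}\to U$, and elements $y,y'$ with $\pi(y)=\pi'(y')\ne0$.

On $T_{\alpha w}=T_\alpha\otimes T_{AB}\otimes T_{AB'}\otimes T_{A'}\otimes_{S_m}T_E$, define
\[
\theta(\xi_0\otimes\xi_1\otimes\xi_2\otimes\xi_3\otimes\xi_4)
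=\pi(\xi_0)\otimes\sqrt{\langle\xi_1\rangle\langle\xi_2\rangle}\;\sigma'(\xi_3)\otimes\xi_4 ,
\]
with values in $U\otimes K^{1\times s_m}\otimes_{S_m}T_E$. The square root is additive on the finite field $K$ of characteristic $2$, so this is a well-defined bimodule homomorphism. On $T_{\alpha'w'}$, define $\theta$ in the same way, using $\pi'$ and $\sigma$.

Let $r$ be admissible, and write $z_m=\mathbf u\mathbf v$ with a column $\mathbf u$ and a row $\mathbf v$. For $p=A,A'$, let $r(p)$ be the product $r[p]$ with its last factor $z_m$ replaced by $e_m$. For $p=B,B',E$, do the same with the first factor. Put
\[
a=\sigma(r(A))\mathbf u,\quad a'=\sigma'(r(A'))\mathbf u,\quad
b=\mathbf v\tau(r(B)),\quad b'=\mathbf v\tau'(r(B')).
\]
These are elements of $K$, and $\langle r[AB]\rangle=ab$, $\langle r[AB']\rangle=ab'$, $\sigma'(r[A'])=a'\mathbf v$. Since $r[w]=r[AB]\otimes r[AB']\otimes r[A']\otimes r(E)$, we get
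\[
\theta(y\,r[w])=\pi(y)\otimes aa'\sqrt{bb'}\;\mathbf v\otimes r(E).
\]
The right side does not change when primed and unprimed symbols are exchanged, so it also equals $\theta(y'r[w'])$. For $r=\rho$, the scalars $a,a',b,b'$ are nonzero by the choice of $\sigma,\sigma',\tau,\tau'$. Moreover, $\mathbf v\otimes\rho(E)\neq0$, because left multiplication by $\mathbf u$ sends it to $\rho[E]$. This proves (c).
\end{proof}

\begin{rem}
By Wedderburn's principal theorem, every finite $\Ftwo$-algebra whose radical has square zero is of the form $S\ltimes M$. Such an algebra is therefore isomorphic to $R/J^2$ for some counterexample $R$ if and only if two distinct marked vertices of its quiver can be reached from each other.
\end{rem}

\section{The smallest counterexamples}
Let $R_2$ be the ring of block matrices $\begin{psmallmatrix}A&B\\0&A\end{psmallmatrix}$ with $A,B\in\M_2(\Ftwo)$ and $A$ upper triangular. Let $R_4$ be the ring of matrices in $\M_2(\ZZ/4\ZZ)$ with even upper right entry. These are counterexamples of order $128$ and of characteristic $2$ and $4$, by \cite[Theorem 2.1]{Havlovec} and \cite[Proposition 5.2]{Wu}. The next result sharpens the bound $|R|\ge128$ of \cite[Theorem 5.1]{Wu}.

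\begin{thm}\label{thm:128}
Every counterexample of order at most $128$ is isomorphic to $R_2$ or to $R_4$.
\end{thm}

\begin{proof}
Let $R$ be such a ring. It is the product of its primary components, and those of odd order have no marked vertices. So the $2$-primary component is a counterexample, and it suffices to treat the case where $|R|$ is a power of $2$. Write $|J^s/J^{s+1}|=2^{c_s}$, so that $\sum_sc_s\le7$. By Theorem~\ref{thm:main}, $J^3\neq0$, and there are distinct marked vertices $i,j$ that can be reached from each other. Hence $c_0,c_1\geq2$ and $c_2,c_3\ge1$. In particular, $c_1\le3$.

Suppose that $c_1=3$. Then $i,j$ are the only vertices, $J^4=0$, and $J^2/J^3$ has order $2$. Thus $J^2/J^3=e_u(J^2/J^3)e_v$ for a single pair $(u,v)$. Choose $a_1,a_2,a_3$, each in a Peirce component of $J$, with $a_1a_2a_3\neq0$. No $a_s$ lies in $J^2$, and neither $a_1a_2$ nor $a_2a_3$ lies in $J^3$. So both products lie in $e_uRe_v$, which forces $a_1\in e_uJe_u$ and $a_3\in e_vJe_v$. If $u\ne v$, the quiver has two loops and two further arrows, contradicting $c_1=3$. We may thus assume $u=v=i$. Then $e_jJ^2=e_jJ^3=(e_jJ^2)J$, so $e_jJ^2=0$. But the common support of the routes in Lemma~\ref{lem:routes} contains $(i,j)$ and $(j,i)$, since each route visits the first vertex of the other. For the route $w'$ starting at $j$ we obtain $R_{w'}\subseteq e_jJ^2=0$, a contradiction.

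Hence $c_1=2$, and $J/J^2$ has a basis represented by some $a\in e_iJe_j$ and $b\in e_jJe_i$. The group $J^3/J^4$ is generated by $aba$ and $bab$, and by symmetry we may assume $aba\notin J^4$. Then $ab$ and $ba$ lie outside $J^3$ and in different Peirce components. It follows that $(c_0,c_1,c_2,c_3)=(2,2,2,1)$ and $J^4=0$. So $J^3=\{0,aba\}$ and $bab=0$, and each element of $R$ is the sum of a unique subset of
\[
\{e_i,\ e_j,\ a,\ b,\ ab,\ ba,\ aba\}.
\]
All products of these seven elements are now known. Therefore $R$ is determined up to isomorphism once the element $2$ is expressed in terms of them. We have $2e_i\in e_iJe_i=\{0,ab\}$ and $2e_j\in e_jJe_j=\{0,ba\}$. The equation $(2e_i)a=a(2e_j)$ shows that either $2=0$ or $2=ab+ba$. This leaves at most two rings, and they must be $R_2$ and $R_4$.
\end{proof}

\section{Integer-valued polynomials}
For a ring $\Lambda$ that is free of finite rank over $\ZZ$, let
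\[
\Int(\Lambda)=\{f\in(\Lambda\otimes_\ZZ\QQ)[x]\mid f(\Lambda)\subseteq\Lambda\}.
\]
This set is a ring if and only if $\N(\Lambda/t\Lambda)$ is two-sided for all $t\geq2$ \cite[Theorem 2.4]{Werner14}. Havlovec used this to obtain a $\Lambda$ for which $\Int(\Lambda)$ is not a ring \cite{Havlovec}, answering \cite[Problem 27]{CFFG}. That algebra has a nonzero nilpotent ideal. We show that the failure also occurs in division algebras, and determine it completely for rational quaternion orders. The ``if'' part below is a consequence of Werner's results; the converse is the new part. Commutators serve a similar purpose in Werner's work on subsets of quaternion orders \cite{WernerQuat}.

\begin{thm}\label{thm:quat}
Let $\Lambda$ be an order in a quaternion algebra over $\QQ$. Then $\Int(\Lambda)$ is a ring if and only if $\Ftwo\times\Ftwo$ is not a quotient ring of $\Lambda$.
\end{thm}

\begin{proof}
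If there is no such quotient, then each $\Lambda/t\Lambda$ has at most one marked vertex, and $\Int(\Lambda)$ is a ring.

Now suppose that $\Lambda$ maps onto $\Ftwo\times\Ftwo$. Let $\ZZ_2$ be the ring of $2$-adic integers, $\ord$ its valuation, and $\Lambda_2=\Lambda\otimes_\ZZ\ZZ_2$. The element $(1,0)$ lifts to an idempotent $e\neq0,1$ of $\Lambda_2$. So we may identify $\Lambda\otimes_\ZZ\QQ_2$ with $\M_2(\QQ_2)$ in such a way that $e=\begin{psmallmatrix}1&0\\0&0\end{psmallmatrix}$. The order $\Lambda_2$ is the sum of its Peirce components, and after conjugation by a diagonal matrix
\[
\Lambda_2=\begin{pmatrix}\ZZ_2&\ZZ_2\\2^k\ZZ_2&\ZZ_2\end{pmatrix}.
\]
Here $k\ge1$, because $\M_2(\ZZ_2)$ has no nonzero commutative quotient.

Call $\chi=x^2-tx+\delta\in\ZZ_2[x]$ \emph{special} if $\ord t=\lceil k/2\rceil$ and $\ord\delta=k$. Call $r\in\Lambda_2$ special if its characteristic polynomial is special. For special $\chi$ and $u\in\ZZ_2$, we have
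\begin{equation}\label{eq:ord}
\ord\chi(u)=\min\{2\ord u,\ k\}.
\end{equation}
Indeed, if $2\ord u\ne k$, one term of $\chi(u)$ has strictly least valuation. If $2\ord u=k$, then $\chi(u)/2^k$ is a sum of three units. In particular, $\chi$ is irreducible over $\QQ_2$. If $r=\begin{psmallmatrix}u&b\\2^kc&u'\end{psmallmatrix}\in\Lambda_2$ has characteristic polynomial $\chi$, then $\chi(u)=\chi(u')=-2^kbc$. By \eqref{eq:ord}, $b,c$ are units and $u,u'$ are even. Thus every special $r$ satisfies
\begin{equation}\label{eq:special}
r\equiv\begin{pmatrix}0&1\\2^k&0\end{pmatrix}\pmod{2\Lambda_2}.
\end{equation}

Let $\epsilon(r)=1$ if $r$ is special, and $\epsilon(r)=0$ otherwise. We next find $g\in\ZZ[\frac12][x]$ such that
\begin{equation}\label{eq:g}
g(r)\in\epsilon(r)+2\Lambda_2\qquad\text{for all }r\in\Lambda_2 .
\end{equation}
Let $L$ be the compositum of the finitely many quadratic extensions of $\QQ_2$, and let $X\subseteq L$ be the union of their rings of integers. The set $X$ is compact. The set $X_0$ of roots of special polynomials is open and closed in $X$, by continuity of trace and norm on each quadratic extension. Kaplansky's theorem \cite{Kaplansky} states that a continuous $L$-valued function on a compact subset of $L$ is a uniform limit of polynomials over $L$. Approximate the indicator function of $X_0$ closely, average the polynomial over the Galois group of $L/\QQ_2$, which preserves $X$ and $X_0$, and approximate its coefficients by rational numbers. This gives $g_0\in\QQ[x]$ such that $(g_0(z)-1_{X_0}(z))/2$ is integral over $\ZZ_2$ for all $z\in X$.

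Choose $s\ge1$ with $2^{s-1}g_0\in\ZZ_2[x]$. For $r\in\Lambda_2$, put $y=(g_0(r)-\epsilon(r))/2\in2^{-s}\Lambda_2$. Both eigenvalues of $r$ lie in $X_0$ if $r$ is special. Otherwise both lie in $X\setminus X_0$, since special polynomials are irreducible. So the eigenvalues of $y$ are integral, and $\ZZ_2[y]=\ZZ_2+\ZZ_2y\subseteq2^{-s}\Lambda_2$. Repeated squaring gives
\[
g_0(r)^{2^s}=(\epsilon(r)+2y)^{2^s}\in\epsilon(r)+2^{s+1}\ZZ_2[y]\subseteq\epsilon(r)+2\Lambda_2 .
\]
Multiplying $g_0^{2^s}$ by an odd integer that clears the odd part of its denominators, we obtain $g$ as in \eqref{eq:g}.

The special elements form an open subset of $\Lambda_2$, which contains $\begin{psmallmatrix}0&1\\2^k&2^{\lceil k/2\rceil}\end{psmallmatrix}$. As $\Lambda$ is dense in $\Lambda_2$, there are a special $r_1\in\Lambda$ and an element $e_1\in\Lambda\cap(e+2\Lambda_2)$. Let
\[
f=\tfrac12(x-r_1)\,g .
\]
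For $r\in\Lambda$, we have $f(r)=\frac12(r-r_1)g(r)$. By \eqref{eq:special} and \eqref{eq:g}, this lies in $\Lambda_2\cap\Lambda[\frac12]=\Lambda$. So $f$ belongs to $\Int(\Lambda)$, as does the constant $e_1$. However,
\[
2\,(fe_1)(r_1)=(e_1r_1-r_1e_1)\,g(r_1)\equiv\begin{pmatrix}0&1\\-2^k&0\end{pmatrix}\not\equiv0\pmod{2\Lambda_2}.
\]
Hence $fe_1\notin\Int(\Lambda)$.
\end{proof}

\begin{rem}
Let $\mathcal O=\ZZ[(1+\sqrt{-7})/2]$ and $\Lambda=\mathcal O\oplus\mathcal O\mathbf j$, where $\mathbf j^2=-2$ and $\mathbf jz=\bar z\mathbf j$ for $z\in\mathcal O$. This is an order in a definite quaternion algebra, and $\Lambda/\Lambda\mathbf j\cong\mathcal O/2\mathcal O\cong\Ftwo\times\Ftwo$. Thus $\Lambda$ has no zero divisors, and yet $\Int(\Lambda)$ is not a ring.
\end{rem}

\section*{Declaration on the use of LLMs}
The results, proofs and text of this article were produced by the language model Claude. They have not been checked by a human reader or by computer.

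\end{document}
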